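\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rch}{rch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathsf F}
\newcommand{\hF}{\widehat{\mathsf F}}
\newcommand{\hH}{\widehat H}

\title[Grassmannians of two-planes in every characteristic]{Frobenius summands and $F$-signatures of Grassmannians of two-planes in every characteristic}
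\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Pl\"ucker ring $C_n$ of $\Gr(2,n)$ is known to have finite Frobenius representation type in characteristic $p\ge\max\{n-2,3\}$, and in that range Lyle showed that its Frobenius multiplicity matrix is polynomial in $p$. We remove the restriction on $p$. In every characteristic $C_n$ has exactly $(n-2)+(n-3)^2$ Frobenius summands, and its multiplicity matrix is a unitriangular conjugate of Lyle's polynomial matrix. We give one formula for the $F$-signature that holds for all $n$ and $p$. It agrees with Lyle's rational function exactly when $p\ge n/2$. For fixed $p$ the $F$-signature decays exponentially in $n$, whereas the limit $F$-signature decays like $n^{-3/2}$.
\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $\kk$ of characteristic $p>0$. A positively graded $\kk$-algebra $R$ has \emph{finite Frobenius representation type} (FFRT) when, up to shift, finitely many indecomposable modules suffice to decompose every pushforward $F^e_*R$ \cite{SVdB}. If $a_e(R)$ counts the free summands of $F^e_*R$, then the \emph{$F$-signature} of $R$ is $\lim_e a_e(R)/p^{e\dim R}$ \cite{HL,Tucker}. We write it as $s_p(R)$ to display the characteristic.

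This paper concerns the Pl\"ucker ring
\[
 C_n=\kk[\Gr(2,n)]=\Sym(\kk^n\otimes\kk^2)^{\SL_2},\qquad n\ge4,\qquad d:=\dim C_n=2n-3.
\]
Raedschelders, \v Spenko and Van den Bergh decomposed the first pushforward $F_*C_n$ in all characteristics \cite{RSVdB1}. For the higher pushforwards they assumed $p\ge\max\{n-2,3\}$, and under that assumption they proved FFRT \cite{RSVdB2}. In the same range Lyle \cite{Lyle} computed the matrix $A_n(p)$ whose $(M',M)$ entry is the multiplicity of $M'$ in $F_*M$. He proved that its entries are polynomials in $p$, deduced that $s_p(C_n)=v_n(p)$ for a rational function $v_n$, and evaluated $s_\infty(C_n)=\lim_p s_p(C_n)$.

For a given prime, these results on FFRT and signatures cover only finitely many Grassmannians. Small primes are a real concern, since modular invariant rings can fail to have FFRT \cite{HS}. We treat all primes. Section~\ref{sec:tilt} defines a family
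\[
 \mathscr G_n=\{T\{j\}:0\le j\le n-3\}\cup\{K\{j,k\}:1\le j,k\le n-3\}
\]
of covariant modules and syzygy modules, with $T\{0\}=C_n$. For $p\ge\max\{n-2,3\}$ it is the family of \cite{RSVdB2}.

\begin{theorem}\label{thm:A}
Let $n\ge4$.
\begin{enumerate}
\item For every prime $p$ the ring $C_n$ has FFRT. The members of $\mathscr G_n$ are pairwise nonisomorphic up to shift, and they are exactly the indecomposable summands of the modules $F^e_*C_n$.
\item There is a matrix $\mathbf A_n(x)$ over $\mathbb Q[x]$ such that, for every prime $p$,
\[
 A_n(p)=\Theta_p^{-1}\mathbf A_n(p)\Theta_p .
\]
Here $\Theta_p$ is the unitriangular integer matrix, defined in \S\ref{sec:matrix}, that compares the characters of the members of $\mathscr G_n$ with their characters for large $p$. The equality $A_n(p)=\mathbf A_n(p)$ holds if and only if $p\ge n-2$.
\end{enumerate}
\end{theorem}

Thus $\mathbf A_n$ is Lyle's matrix, and his formula for its characteristic polynomial applies to $A_n(p)$ at every prime. Theorems~\ref{thm:K} and~\ref{thm:T} give all multiplicities in $F^e_*C_n$ without forming the matrix.

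The signature formula needs some notation. Put $E(m)=[x^m](1+x+\dots+x^{p-1})^n$. Let $\mathcal U$ be the space of real functions $u(a,k)$ on $1\le a\le n-3$, $0\le k\le n-3$ that satisfy
\[
 u(a,k)=u(n-2-a,\,n-3-k).
\]
The $\binom{n-2}2$ values with $a\le k$ are coordinates on $\mathcal U$. Define a vector $\beta\in\mathcal U$ and an operator $\Lambda$ on $\mathcal U$ by setting, for $a\le k$,
\begin{equation}\label{eq:Lambda}
\begin{aligned}
 \beta(a,k)&=\sum_c E(cp-k_c-1),\\
 (\Lambda u)(a,k)&=\sum_c\sum_{j=1}^{n-3}\bigl(E(cp-j)\,u(j,k_c)+E(cp-j-2)\,u(j,k_c-1)\bigr).
\end{aligned}
\end{equation}
Here $1\le c\le a$, $c\equiv a\pmod 2$, and $k_c=k-a+c$. Finally put
\begin{align*}
 \lambda(u)&=\sum_{a=1}^{n-3}\sum_{r\in\mathbb Z}\binom n{a+2+2pr}\,u\bigl(a,\,a+2r(p-1)\bigr),\\
 \gamma_n&=2^{n+1}\sum_{r>0\text{ odd}}(\pi r)^{2-2n}=\frac{2^n(2^{2n-2}-1)|B_{2n-2}|}{(2n-2)!},
\end{align*}
where $B_{2n-2}$ is a Bernoulli number. The argument of $u$ is in range whenever the binomial coefficient is nonzero.

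\begin{theorem}\label{thm:B}
For every $n\ge4$ and every prime $p$, the system $(p^{d}-\Lambda)\eta=\beta$ has a unique solution $\eta\in\mathcal U$. Its values are positive, and
\[
 s_p(C_n)=\frac4{d!}\sum_{\substack{r\ge1\\ p\nmid r}}\ \sum_{0\le i<n-2r}(-1)^i\binom{2n}i(n-2r-i)^{d}+2\gamma_n\bigl(1-\lambda(\eta)\bigr).
\]
\end{theorem}

For example, $s_2(C_5)=12087/15799$. The formula also determines how the signature varies with $p$ and $n$.

\begin{theorem}\label{thm:C}
Let $n\ge4$ and let $p$ be prime.
\begin{enumerate}
\item If $p\ge n/2$ then $s_p(C_n)=v_n(p)$. If $p<n/2$ then $s_p(C_n)<v_n(p)$.
\item We have $s_p(C_n)<s_\infty(C_n)$. For fixed $n$, the quantity $p^{n-2}\bigl(s_\infty(C_n)-s_p(C_n)\bigr)$ tends to the positive constant \eqref{eq:rate} as $p\to\infty$.
\item For fixed $p$,
\[
 s_p(C_n)\sim\frac{2\pi^2}{p^3}\Bigl(\frac{2p}\pi\sin\frac\pi{2p}\Bigr)^{2n}\qquad(n\to\infty).
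\]
\end{enumerate}
\end{theorem}

Part (2) replaces the error term $O(p^{-1})$ of \cite{Lyle} by its exact order. Part (3) contrasts with the estimate $s_\infty(C_n)\sim12\sqrt{3/\pi}\,n^{-3/2}$ proved there.

\subsection*{The method}
The framework is that of \cite{RSVdB1,RSVdB2}. From those papers we take the use of tilt-free modules, the passage to Tate cohomology of the Frobenius kernel of a Borel subgroup, and the reduction of the decomposition problem to formality for a truncated resolution. In \cite{RSVdB2} formality is checked on an explicit resolution, whose terms are no longer all tilt-free when $p<n-2$.

We use minimal tilting resolutions instead, and prove formality without knowing their differentials. Each cohomology class has a \emph{slope}, its degree minus its weight, and morphisms cannot lower slope. Cutting a tilting resolution produces one part with nonnegative slopes and one with nonpositive slopes. The whole resolution has a single slope, so one of the two parts is pure, and this forces formality. The argument is an elementary instance of the principle, familiar from \cite{BBD}, that purity implies splitting.

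The counting functions and the use of reduced characters follow \cite{Lyle}. The additional input is a duality and an Euler characteristic identity for the $e$th Frobenius kernel, which lead to the nonnegative operator $\Lambda$.

Section~\ref{sec:tilt} constructs the summands, and Section~\ref{sec:push} proves formality. Section~\ref{sec:count} computes the multiplicities and proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:sig}, and examples follow in Section~\ref{sec:ex}.

\subsection*{Preliminaries and conventions}
Write $q=p^e$, and let $[\,\cdot\,]$ around a condition denote its indicator. Let $G=\SL(V)$ with $\dim V=2$. Let $B$ be the Borel subgroup with negative root and $U$ its unipotent radical. The Frobenius kernels are $G_e,B_e,U_e$. Weights are integers, $\kk_b$ is the $B$-module of dimension one and weight $b$, and $\Ind=\Ind_B^G$. We write $\nabla(b)=\Sym^bV$, with character $\chi_b$, and $T(b)$ for the indecomposable tilting module of highest weight $b$. We use the following standard facts \cite[II.3, II.4, II.10, II.E]{Jantzen}.
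\begin{itemize}
\item $R\Ind\kk_b$ is $\nabla(b)$ for $b\ge0$, zero for $b=-1$, and $\nabla(-b-2)^*[-1]$ for $b\le-2$.
\item Modules with a good filtration have no higher $G$-cohomology. They are closed under tensor products, and so are tilting modules.
\item $T(b)=\nabla(b)$ for $b<p$. For $0\le r<p$ and $b\ge0$, the module $T(p-1+r)$ is $G_1$-projective and $T(p-1+r+pb)=T(p-1+r)\otimes T(b)^{[1]}$. Also $T(2p-2)^{G_1}=\kk$.
\item $\nabla(qb-1)$ is $G_e$-projective, hence $U_e$-free, for $b\ge1$. The Steinberg module $\nabla(q-1)$ is self-dual and restricts to $\Ind_{B_e}^{G_e}\kk_{-1}$.
\end{itemize}

Let $S=\kk[x_i,y_i]_{i=1}^n$, where $x_i$ and $y_i$ have weights $1$ and $-1$, so that $C_n=S^G$. Grade $S$ by $\mathbb Z^n$, so that $S_t=\bigotimes_i\nabla(t_i)$, and write $|t|=\sum t_i$. All $(B,S)$-modules are $\mathbb Z^n$-graded and all maps preserve degree. For $(G,S)$-modules and $C_n$-modules we keep only the total degree. Multiplicities count all grading shifts together. Put
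\[
 \cS_a=\kk_a\otimes S/(y_1,\dots,y_n),\qquad M_a=\Ind\cS_a,\qquad Q_e=S/(x_i^q,y_i^q)_{i=1}^n.
\]
Through Frobenius, $(B/B_e,S^q)$-modules are regarded as $(B,S)$-modules, and likewise for $G$. Thus weights of $B_e$-cohomology are divided by $q$. Weights of $U_e$-cohomology are not divided.

The functor $N\mapsto N^G$ is an equivalence from reflexive $(G,S)$-modules to reflexive $C_n$-modules, and it takes $N^{G_e}$ to $F^e_*(N^G)$ \cite[\S3.1]{RSVdB2}. This holds for every $p$: it is descent along the $G$-torsor of matrices of rank two.

The \emph{reduced character} of a module or bounded complex is $\rch N=\sum_i(-1)^i\ch\Tor_i^S(N,\kk)$. For a rational function $f$, put
\[
 \ind f=\frac{zf(z)-z^{-1}f(z^{-1})}{\delta},\qquad\delta=z-z^{-1}.
\]
This is the effect of $R\Ind$ on characters, and
\begin{equation}\label{eq:ind}
 (1-z^2)f(z)+(1-z^{-2})f(z^{-1})=-\delta^2\ind f.
\end{equation}

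\section{Tilting resolutions and the summand family}\label{sec:tilt}
A \emph{$B$-tilting} module is a finite direct sum of modules $T(b)$ and $T(b)\otimes\kk_{-1}$. Call a $B$-module $N$ \emph{good} if $\Ext_B^{>0}(T,N)=0$ for all $B$-tilting $T$. By the facts above, $N\otimes\kk_b$ is good whenever $N$ has a good filtration and $b\ge-1$. Good modules are closed under extensions and under cokernels of injections.

A $(B,S)$-module is \emph{tilt-free} if it is a finite sum of shifts of modules $T\otimes S$ with $T$ a $B$-tilting module. Tilt-free modules are good, and they have no higher $\Ext$ into good $(B,S)$-modules. In particular, morphisms in the derived category between bounded tilt-free complexes are represented by chain maps. The functor $R\Ind$ fixes $T(b)\otimes S$ and kills $T(b)\otimes\kk_{-1}\otimes S$.

\subsection{Resolutions}
\begin{lemma}\label{lem:char}
The module $\kk_b$ is quasi-isomorphic to a complex $T_b^\bullet$ of $B$-tilting modules whose weights $w$ satisfy $|w+1|\le|b+1|$. For $b\ge0$ this complex lies in degrees $[-b,0]$. For $b<0$ it lies in degrees $[0,-b-1]$, and $\Ind T_b^0=0$.
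\end{lemma}
\begin{proof}
For $b=0,-1$ take $\kk_b$ itself. Now use $0\to\kk_{b-1}\to V\otimes\kk_b\to\kk_{b+1}\to0$. For $b\ge0$, define $T_{b+1}^\bullet$ as the cone of $T_{b-1}^\bullet\to V\otimes T_b^\bullet$. For $b<0$, define $T_{b-1}^\bullet$ as the fibre of $V\otimes T_b^\bullet\to T_{b+1}^\bullet$. All assertions follow by induction.
\end{proof}

\begin{lemma}\label{lem:good}
A finitely generated good $(B,S)$-module has a finite tilt-free resolution, and the syzygies in it are good. A finite-dimensional good $B$-module likewise has a finite $B$-tilting resolution.
\end{lemma}
\begin{proof}
Such a module $N$ has a finite equivariant resolution by $S$-free modules, each filtered by shifts of modules $\kk_b\otimes S$. By Lemma~\ref{lem:char}, $N$ is quasi-isomorphic to a bounded tilt-free complex $P^\bullet$. If its top term $P^r$ has $r>0$, then $\Ext^r(P^r,N)=0$ shows that $P^{r-1}\to P^r$ is a split surjection, and we cancel it. Repeating gives a resolution. Its syzygies are good by descending induction. The same proof works with $\kk$ in place of $S$.
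\end{proof}

Let $a\ge1$. The Koszul resolution of $\cS_a$ has a term $\kk_{a-|\epsilon|}\otimes S(-\epsilon)$ in homological degree $|\epsilon|$ for each $\epsilon\in\{0,1\}^n$. Replace each character by its complex from Lemma~\ref{lem:char}, take iterated cones, and cancel every component of the differential that is an isomorphism. The result is a minimal tilt-free resolution $P_{a,\bullet}$ of $\cS_a$. Then $\Ind P_{a,\bullet}$ is a minimal tilt-free resolution of $M_a$. The construction gives the following properties.
\begin{enumerate}
\item[(R1)] Each summand has the form $T\otimes S(-\epsilon)$ with $\epsilon\in\{0,1\}^n$. Its homological degree lies in $[|\epsilon|,a]$ if $|\epsilon|\le a$, and in $[a+1,|\epsilon|]$ otherwise.
\item[(R2)] $P_{a,\bullet}$ has length at most $\max(a,n)$, and $\Ind P_{a,\bullet}$ has length at most $\max(a,n-1)$. If $a\le n-3$, the latter involves only modules $T(b)$ with $b\le n-3$.
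\item[(R3)] The degree $\epsilon$ part of $P_{a,\bullet}\otimes_S\kk$ is a minimal $B$-tilting complex representing $\kk_{a-|\epsilon|}[|\epsilon|]$.
\end{enumerate}
For $l\ge1$, let $X_{al}=[P_{a,l}\to\dots\to P_{a,0}]$, placed in cohomological degrees $0,\dots,l$. With $L_{al}=H^0(X_{al})$ there is a triangle
\begin{equation}\label{eq:tri}
 L_{al}\longrightarrow X_{al}\longrightarrow\cS_a[-l]\longrightarrow .
\end{equation}
The module $K_{al}=\Ind L_{al}$ is the $(l+1)$st syzygy in $\Ind P_{a,\bullet}$, so it is reflexive. The members of $\mathscr G_n$ are
\[
 T\{j\}=(T(j)\otimes S)^G,\qquad K\{j,k\}=(K_{jk})^G.
\]

\begin{lemma}\label{lem:K}
For $1\le j,k\le n-3$, the modules $K_{jk}$ are indecomposable, not $S$-free, and pairwise nonisomorphic up to shift.
\end{lemma}
\begin{proof}
The module $M_j$ is generated by $\nabla(j)$ in degree zero, so its endomorphisms are scalars. It is supported on the matrices of rank at most one, which have codimension $n-1$. By (R2) it is Cohen--Macaulay of projective dimension $n-1$. Hence $K_{jk}$ has projective dimension $n-2-k>0$, which determines $k$. The module $\Ext_S^{n-2-k}(K_{jk},S)=\Ext_S^{n-1}(M_j,S)$ then determines $M_j$, and so $j$.

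Write $P_\bullet=\Ind P_{j,\bullet}$, and let $P$ be a tilt-free $(G,S)$-module. Maps $P\to K_{jk}$ lift to $P_{k+1}$, because the syzygies are good. Maps $K_{jk}\to P$ extend to $P_k$, because $\Ext^i_{G,S}(M_j,P)=0$ for $i<n-1$. Minimality therefore shows that $K_{jk}$ has no tilt-free summand.

The same lifting and vanishing properties extend an endomorphism $f$ of $K_{jk}$ to a chain endomorphism of $P_\bullet$. This acts on $M_j$ by a scalar $c$, so it is homotopic to $c$. Thus $f-c$ factors through $P_{k+1}$ and lies in the radical. The endomorphism ring is therefore local.
\end{proof}

\subsection{A decomposition criterion}
Put $\Pi=\{(a,l):l\ge1,\ 1\le a\le\max(l,n-3)\}$. For $(a,l)\in\Pi$, property (R2) shows that $K_{al}$ is tilt-free if $l\ge n-2$, and that $L_{al}=0$ if $l\ge n$.

Call a complex $D$ of $(B,S)$-modules in nonnegative degrees \emph{admissible} if:
\begin{enumerate}
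\item[(A1)] $H^0(D)$ is finitely generated and good;
\item[(A2)] $\Hom(D,N[i])=0$ in the derived category for all good modules $N$ and all $i>0$;
\item[(A3)] $\tau_{\ge1}D$ is a direct sum of grading shifts of complexes $\cS_a[-l]$ with $(a,l)\in\Pi$, each pair occurring a finite number $m(a,l)$ of times.
\end{enumerate}
Admissibility passes to direct summands. For (A3), note that a summand of a formal complex is formal, and apply Krull--Schmidt in each degree. Condition (A2) is preserved by extensions, direct sums and the shift $[-1]$, so it holds for every $X_{al}$. The next result is a Borel version of the decomposition theorem \cite[Theorem~4.3]{RSVdB2}.

\begin{proposition}\label{prop:dec}
If $D$ is admissible, there are tilt-free modules $P,P'$ and a tilting $G$-module $T$ such that, with grading shifts suppressed,
\[
 D\oplus P'\cong P\oplus\bigoplus_{(a,l)\in\Pi}X_{al}^{\oplus m(a,l)},\qquad
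 \Ind H^0(D)\cong(T\otimes S)\oplus\bigoplus_{j,k=1}^{n-3}K_{jk}^{\oplus m(j,k)}.
\]
\end{proposition}
\begin{proof}
Each map $X_{al}\to\cS_a[-l]\to\tau_{\ge1}D$ lifts to $D$, since $\Hom(X_{al},H^0(D)[1])=0$. Choose a surjection $P\to H^0(D)$ with $P$ tilt-free and with good kernel. We obtain a map
\[
 D'=P\oplus\bigoplus X_{al}^{\oplus m(a,l)}\longrightarrow D
\]
that is surjective on $H^0$ and bijective on higher cohomology. Its fibre is a module $P'$, an extension of the finite sum $\bigoplus L_{al}^{\oplus m(a,l)}$ by $\ker(P\to H^0(D))$. Hence $P'$ is finitely generated and good.

By (A2) the map $D\to P'[1]$ vanishes, so $D'\cong D\oplus P'$. Now $P'$ inherits (A2) from $D'$. A tilt-free cover of $P'$ with good kernel therefore splits, and $P'$ is tilt-free. For the second isomorphism, apply $\Ind H^0$ and use Lemma~\ref{lem:K} and Krull--Schmidt.
\end{proof}

\section{Frobenius pushforward in arbitrary characteristic}\label{sec:push}
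\subsection{Tate cohomology}
Let $J\subset\kk[U]$ be the space of polynomials of degree less than $p$, and let $\partial$ be differentiation. The modules $I^{2i}=J\otimes\kk_{2ip}$ and $I^{2i+1}=J\otimes\kk_{2ip+2}$, with differentials alternately $\partial$ and $\partial^{p-1}$, form a $B$-equivariant complete $B_1$-injective resolution of $\kk$.

For $t\in[0,p-1]^n$, put $N^{(t)}=\bigoplus_\alpha N_{t+p\alpha}$, graded by $\alpha$. Define complexes of $(B,S)$-modules
\[
 \F_tN=(I^{\ge0}\otimes N^{(t)})^{B_1},\qquad\hF_tN=(I^\bullet\otimes N^{(t)})^{B_1},\qquad\F_t^-N=\hF_tN/\F_tN.
\]
We apply $\F_t$ to bounded below complexes, and the other two functors only to bounded complexes. The functor $\F=\bigoplus_t\F_t$ computes $B_1$-cohomology, and $\F^e$ computes $B_e$-cohomology.

For $0\le b\le p-2$, the module $\nabla(b)$ is a single nonfree Jordan block for $U_1$. Therefore, as in \cite[Lemma~10.2]{RSVdB1},
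\begin{equation}\label{eq:block}
 \hH^l(U_1,\nabla(b))=\begin{cases}\kk_{lp-b},&l\text{ even},\\ \kk_{(l-1)p+b+2},&l\text{ odd}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $T$ be $B$-tilting. Then $T^{B_1}$ is $B$-tilting, and $\hH^l(B_1,T)$ has only the weight $l$. The functor $\hH^0(B_1,-)$ takes $T(0)$ to $\kk$ and kills the other indecomposable $B$-tilting modules. Moreover, if $N$ is finite-dimensional and good, then $N^{B_1}$ is good.
\end{lemma}
\begin{proof}
Let $T=T(b)\otimes\kk_{-i}$ with $i\in\{0,1\}$. If $b\le p-2$, then $T^{B_1}$ is $\kk$ or zero. By \eqref{eq:block}, a weight divisible by $p$ occurs in degree $l$ only if $i=0$ and either $b=0$ with $l$ even or $b=p-2$ with $l$ odd. That weight is $lp$.

If $b=p-1+r+pb'$ with $0\le r<p$ and $b'\ge0$, Tate cohomology vanishes. The module $T(p-1+r)$ is $U_1$-free with weights in $[2-2p,2p-2]$, so its $U_1$-invariants have weights in $[2-2p,0]$. Hence $(T(p-1+r)\otimes\kk_{-i})^{B_1}$ has only the weights $0$ and $-1$, and it is a sum of characters. Tensoring it with $T(b')$ gives $T^{B_1}$.

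For good $N$, induct on the length of a $B$-tilting resolution, using $0\to N'\to T\to N\to0$. The long exact sequence first shows that $H^l(B_1,N)$ has weights at least $l$ for $l\ge1$. It then exhibits $N^{B_1}$ as an extension of a submodule of $H^1(B_1,N')$ by $T^{B_1}/N'^{B_1}$. The former has positive weights, so both are good.
\end{proof}

\begin{lemma}\label{lem:S}
For $t\in[0,q-1]^n$ and a finite-dimensional $B$-module $N$,
\[
 \hH^l\Bigl(B_e,\,N\otimes\bigoplus_\alpha S_{t+q\alpha}\Bigr)\cong\hH^l(B_e,N\otimes S_t)\otimes\cS_0 .
\]
Both sides vanish if some $t_i=q-1$.
\end{lemma}
\begin{proof}
Consider one pair of variables. In degree $t+q\alpha$ the multiples of $y^{t+1}$ form the $U_e$-free module $y^{t+1}\nabla(q\alpha-1)$, read as zero for $\alpha=0$. The quotient of $\bigoplus_\alpha\nabla(t+q\alpha)$ by these multiples is $\nabla(t)\otimes\kk[x^q,y^q]/(y^q)$. The tensor product of $n$ such quotient maps is $B$-equivariant and $S^q$-linear, and its kernel is $U_e$-free. This gives the isomorphism. The last assertion holds because $\nabla(q-1)$ is $U_e$-free.
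\end{proof}

\subsection{Slopes}
Since maps preserve degree, $\Hom(\cS_a,\cS_b)$ is $\kk$ if $a=b$ and zero otherwise. Consequently the modules with a finite filtration by unshifted modules $\cS_a$ form an exact abelian subcategory, closed under extensions, whose simple objects are the $\cS_a$ \cite[1.2]{Ringel}.

Let $Y$ be a complex with cohomology in this subcategory. Its \emph{slopes} are the integers $l-a$ for which $\cS_a$ is a composition factor of $H^l(Y)$. We call $Y$ \emph{pure of slope $s$} if it has no slope other than $s$. We call it \emph{split} if it is isomorphic to a direct sum of complexes $\cS_a[-l]$.

\begin{lemma}\label{lem:slope}
A bounded below pure complex is split. If $Y'\to Y\to Y''\to$ is a triangle of bounded below complexes, with $Y'$ and $Y''$ pure of slopes $s'\le s''$, then $Y\cong Y'\oplus Y''$. The same holds for $B$-modules, with $\kk_a$ in place of $\cS_a$.
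\end{lemma}
\begin{proof}
The Hochschild complex shows that $H^r(U,\kk)$ has weights at least $2r$. Hence $H^r(B,\kk_w)=0$ unless $w\le-2r$. By the Koszul resolution, $\Ext^i(\cS_a,\cS_b)$ is filtered by subquotients of the groups $H^r(B,\kk_{b-a+2|\epsilon|})$ with $r+|\epsilon|=i$. Therefore
\[
 \Ext^i(\cS_a,\cS_b)\ne0\quad\Longrightarrow\quad i\ge0\ \text{ and }\ b\le a-2i .
\]
A nonzero map $\cS_a[-l]\to\cS_b[-l']$ thus has $l'-b\ge l-a$. It follows that $\Hom(\cS_a[-l],Z)=0$ if $Z$ is bounded below and all its slopes are less than $l-a$, since only the bounded complex $\tau_{\le l}Z$ matters.

Let $Z$ be pure. Each $H^l(Z)$ is a sum of copies of one $\cS_a$, because $\Ext^1(\cS_a,\cS_a)=0$. The shift $[1]$ lowers slopes by one, so $H^l(Z)[-l]\to(\tau_{<l}Z)[1]$ vanishes. We obtain maps $H^l(Z)[-l]\to Z$ whose sum is an isomorphism. The connecting map $Y''\to Y'[1]$ vanishes for the same reason. The case of $B$-modules is the case $n=0$ of this argument.
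\end{proof}

\subsection{Covariant sources}
\begin{proposition}\label{prop:cov}
Let $P=T\otimes S(-\epsilon)$, with $T$ a $B$-tilting module and $\epsilon\in\{0,1\}^n$. Then every $\hF_tP$ is pure of slope zero. For every tilt-free module $P$, the complex $\F P$ is admissible.
\end{proposition}
\begin{proof}
If $t-\epsilon\ge0$, then $S_{t-\epsilon}$ is tilting, and purity follows from Lemmas~\ref{lem:tilt} and~\ref{lem:S}. Otherwise some coordinate of $t-\epsilon$ is congruent to $p-1$, and the Tate cohomology vanishes.

A grading shift only permutes and shifts the $\F_t$, so for admissibility we may take $P=T\otimes S$. Lemma~\ref{lem:tilt} gives (A1). Since $\tau_{\ge1}\F_tP=\tau_{\ge1}\hF_tP$, Lemma~\ref{lem:slope} gives (A3).

For (A2), filter the free $S^p$-module $P$ by the degrees of its generators. The quotients are shifts of $T'\otimes S^p$, where $T'$ is a graded piece of $T\otimes Q_1$. Each graded piece of $\kk[x,y]/(x^p,y^p)$ is $\nabla(b)$ or $\nabla(b)^*$ with $b<p$, so $T'$ is $B$-tilting. By Lemmas~\ref{lem:tilt} and~\ref{lem:slope}, $R\Gamma(B_1,T')\otimes S$ is an extension of a sum of complexes $\kk_l\otimes S[-l]$, $l\ge1$, by a tilt-free module. These all satisfy (A2), because Lemma~\ref{lem:char} gives $\Ext_B^{l+i}(\kk_l,N)=0$ for good $N$ and $i>0$.
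\end{proof}

\subsection{Syzygy sources}
Fix $(j,k)\in\Pi$ and $t$. Abbreviate the triangle \eqref{eq:tri} for $(j,k)$ to $L\to X\to Z$, and put $c=\lfloor(j+|t|)/p\rfloor$. The module $\cS_j^{(t)}$ is spanned by the monomials $x^{t+p\alpha}$, and $U$ acts trivially on it. Hence $\hF_tZ$ has zero differential, and
\begin{equation}\label{eq:Z}
 \hF_tZ=\bigoplus_i\cS_{c+i}[-k-i].
\end{equation}
The even integers $i$ occur exactly when $j+|t|=cp$, and the odd ones exactly when $j+|t|=cp+p-2$. For $p=2$ these conditions coincide. The terms with $i\ge0$ form $\F_tZ$, and the others form $\F_t^-Z$. All terms have slope $k-c$.

The following proposition takes the place of the analysis in \cite[\S\S6--7]{RSVdB2}.

\begin{proposition}\label{prop:syz}
The complex $\F X$ is admissible. More precisely:
\begin{enumerate}
\item If $c\le k$, then $\hF_tL$ is pure of slope zero, and $\tau_{\ge1}\F_tX\cong\tau_{\ge1}\hF_tL\oplus\F_tZ$.
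\item If $c>k$, then $\hF_tX$ is pure of slope zero, and $\tau_{\ge1}\F_tX\cong\tau_{\ge1}\hF_tX\oplus\tau_{\ge1}(\F_t^-Z[-1])$.
\end{enumerate}
\end{proposition}
\begin{proof}
The complex $X$ consists of modules as in (R1), placed in nonnegative degrees. The remaining terms of $P_{j,\bullet}$ represent $L$ in nonpositive degrees. By Proposition~\ref{prop:cov}, the slopes of $\hF_tX$ are at least $0$, and those of $\hF_tL$ are at most $0$.

Suppose $c\le k$. The complex $\hF_tZ[-1]$ has positive slope, so its map to $\hF_tL$ vanishes on cohomology. Thus the cohomology of $\hF_tL$ embeds in that of $\hF_tX$, and $\hF_tL$ is pure of slope zero. Since $\F_tZ$ lies in positive degrees and $L$ is a module, there is a triangle
\[
 \tau_{\ge1}\hF_tL\longrightarrow\tau_{\ge1}\F_tX\longrightarrow\F_tZ\longrightarrow .
\]
Its outer terms have slopes $0\le k-c$, so it splits by Lemma~\ref{lem:slope}.

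Suppose $c>k$. Now $\hF_tZ$ has negative slope, so $\hF_tX\to\hF_tZ$ vanishes on cohomology. Thus the cohomology of $\hF_tX$ is a quotient of that of $\hF_tL$, and $\hF_tX$ is pure of slope zero. The complex $\F_t^-L$ lies in negative degrees, so $H^l(\F_t^-X)=H^l(\F_t^-Z)$ for $l\ge0$. The map from $H^l(\hF_tX)$ to this module factors through $H^l(\hF_tZ)$ and therefore vanishes. For $l\ge1$ we get exact sequences
\[
 0\longrightarrow H^{l-1}(\F_t^-Z)\longrightarrow H^l(\F_tX)\longrightarrow H^l(\hF_tX)\longrightarrow0 .
\]
Hence the fibre of $\tau_{\ge1}\F_tX\to\tau_{\ge1}\hF_tX$ is pure of slope $k-c+1\le0$, and Lemma~\ref{lem:slope} gives (2).

We check that every summand $\cS_a[-l]$ has $(a,l)\in\Pi$. This is clear in slope zero. The other terms in (1) have $a=c+i\le k+i=l$. They have $a\ge1$, since $c=i=0$ would force $j+|t|=0$. The other terms in (2) have $a=c+i\ge k+i+1=l\ge1$ with $i<0$. If $j\le n-3$, then $j+|t|\le np-3$. So either $c\le n-2$, or $c=n-1$ and $i$ is even, and in both cases $a\le n-3$. If $j\ge n-2$, then $k\ge j$ and $j+|t|<(j+2)p$. This forces $c=k+1$, so $a=l$. This proves (A3).

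Condition (A1) follows from Lemma~\ref{lem:tilt}, because $L$ is good. Condition (A2) follows from Proposition~\ref{prop:cov} applied to the terms of $X$.
\end{proof}

\begin{corollary}\label{cor:iter}
The complex $\F^eS$ is admissible for every $e\ge0$.
\end{corollary}
\begin{proof}
This is clear for $e=0$. If it holds for $e$, then by Proposition~\ref{prop:dec} the complex $\F^{e+1}S$ is a summand of $\F P\oplus\bigoplus(\F X_{jk})^{\oplus m(j,k)}$. Each term is admissible. For $k\ge n$ the cohomology of $\F X_{jk}$ lies in degrees at least $k$, so only finitely many terms contribute in each degree. The sum is therefore admissible.
\end{proof}

\section{Formulas for the multiplicities}\label{sec:count}
\subsection{The counting functions}
Let $W_q(m)=[z^m]\ch Q_e$, and put
\[
 w_c(q)=W_q(cq-2)-2W_q(cq)+W_q(cq+2).
\]
The weights of $Q_e$ are at most $n(q-1)$, so $w_c(q)=0$ for $c\ge n$. For a virtual $G$-character $\chi$, define the fusion count
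\[
 h_q(\chi)=\frac2q\sum_{\substack{0<r<q\\ r\text{ odd}}}\frac{\sin^2(\pi r/q)\,\chi(e^{\pi ir/q})}{(1-\cos(\pi r/q))^n},\qquad h_q=h_q(1).
\]
Dominated convergence gives $h_q/q^d\to\gamma_n$. Put $\Sigma_q=\bigoplus_{b=0}^{q-2}\nabla(b)$.

\begin{lemma}\label{lem:euler}
Let $N$ be a finite-dimensional $B$-module. Each weight occurs in only finitely many groups $\hH^l(U_e,N)$, and
\begin{gather}
 \sum_{l\in\mathbb Z}(-1)^l\ch\hH^l(U_e,N)=(1-z^2)\ch N\sum_{r\in\mathbb Z}z^{2qr},\label{eq:euler}\\
 \sum_{l\in\mathbb Z}(-1)^{l-a}\dim\hH^l(U_e,N\otimes\Sigma_q^{\otimes n})_{aq}=h_q(\ind\ch N)\qquad(a\in\mathbb Z).\label{eq:fusion}
\end{gather}
Formula \eqref{eq:euler} holds for ordinary cohomology with $r$ restricted to $r\ge0$.
\end{lemma}
\begin{proof}
The distribution algebra of $U_e$ is $\kk[f_0,\dots,f_{e-1}]/(f_i^p)$, where $f_i$ has weight $-2p^i$. Its socle has weight $2-2q$, so Tate duality reads
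\begin{equation}\label{eq:tate}
 \bigl(\hH^l(U_e,N)_w\bigr)^*\cong\hH^{-1-l}(U_e,N^*)_{2-2q-w}.
\end{equation}
By the K\"unneth formula, $H^l(U_e,\kk)$ has weights at least $2l$, and the ordinary Euler characteristic of $\kk$ is $\prod_{i<e}(1-z^{2p^i})/(1-z^{2p^{i+1}})=(1-z^2)/(1-z^{2q})$. Duality supplies the terms with $r<0$. Finiteness and \eqref{eq:euler} for general $N$ follow by filtering $N$ by characters.

Extract the coefficient of $z^{aq}$ in \eqref{eq:euler} by averaging over $z=e^{\pi ir/q}$, $0\le r<2q$. The points $z=\pm1$ contribute zero. At the other points $\ch\Sigma_q$ is zero for even $r$ and $(1-\cos(\pi r/q))^{-1}$ for odd $r$. Pairing $z$ with $z^{-1}$ and using \eqref{eq:ind} gives \eqref{eq:fusion}.
\end{proof}

The next lemma is \cite[Lemmas~4.1--4.2]{Lyle}, with the observation that no lower bound on the prime is needed.

\begin{lemma}\label{lem:poly}
For integers $c$, $0<b<r$ and $q\ge2$,
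\begin{equation}\label{eq:binom}
 [x^{cq-b}](1+x+\dots+x^{q-1})^r=\sum_{0\le i<c}(-1)^i\binom ri\binom{(c-i)q-b+r-1}{r-1}.
\end{equation}
Consequently $E(cp-b)$ for $0<b<n$, and $W_q(cq+b)$ for $|b|<n$, are polynomials in $p$ and $q$ respectively. For $0\le b\le n-3$, the count $h_q(\chi_b)$ is a polynomial in $q$. All these polynomials have rational coefficients.
\end{lemma}
\begin{proof}
Expand $(1-x^q)^r(1-x)^{-r}$. The terms with $i\ge c$ contribute nothing. For $i<c$ the upper argument in \eqref{eq:binom} is a nonnegative integer. The binomial coefficient therefore equals its polynomial extension, and it vanishes when $(c-i)q-b<0$. This proves \eqref{eq:binom}. For $W_q$, use $W_q(m)=[x^{n(q-1)-m}](1+\dots+x^{q-1})^{2n}$.

The summand of $h_q(\chi_b)$ is a polynomial in $\csc^2(\pi r/2q)$ without constant term, and it vanishes at $r=q$. Hence $qh_q(\chi_b)$ is a fixed rational combination of differences $\sigma_m(2q)-\sigma_m(q)$, where $\sigma_m(q)=\sum_{0<r<q}\csc^{2m}(\pi r/q)$. These classical sums are rational polynomials in $q$; see \cite[Lemma~4.2]{Lyle}. The differences are divisible by $q$.
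\end{proof}

Write $\psi_q(\sum c_iz^i)=\sum c_{qi}z^i$. Let $Y$ be a bounded tilt-free complex such that $\F^eY$ is admissible. Assume that for each $a$ only finitely many $m(a,l)$ are nonzero, as will be the case below. Since $S$ is free over $S^q$, we have $\F^eY\otimes_S^L\kk=R\Gamma(B_e,Y\otimes_SQ_e)$. Taking Euler characteristics in $\mathbb Z((z))$ gives
\begin{equation}\label{eq:rch}
 \rch H^0(\F^eY)=\frac{\psi_q\bigl((1-z^2)\rch Y\,\ch Q_e\bigr)}{1-z^2}-(1-z^{-1})^n\sum_{(a,l)\in\Pi}(-1)^lm(a,l)z^a .
\end{equation}

\subsection{Syzygy targets}
For all integers $a,l$, put
\[
 m_e(a,l)=\dim\hH^l(U_e,\Sigma_q^{\otimes n})_{aq}.
\]
By Lemma~\ref{lem:S}, for $l\ge1$ these are the multiplicities in (A3) for $\F^eS$. Proposition~\ref{prop:dec} and Corollary~\ref{cor:iter} give a tilting module $\mathcal T_e$ such that
\begin{equation}\label{eq:SGe}
 S^{G_e}=\Ind S^{B_e}\cong(\mathcal T_e\otimes S)\oplus\bigoplus_{j,k=1}^{n-3}K_{jk}^{\oplus m_e(j,k)}.
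\end{equation}

\begin{lemma}\label{lem:dual}
We have $m_e(a,l)=m_e(n-2-a,\,n-2-l)$.
\end{lemma}
\begin{proof}
Let $N$ be a finite-dimensional $G$-module. For $l>0$ we have
\[
 H^l(B_e,N\otimes\kk_{-1})=H^l(G_e,N\otimes\nabla(q-1))=0.
\]
Dimension shifting along $\nabla(q-1)^{\otimes2}\otimes N\twoheadrightarrow N$ extends this vanishing to Tate cohomology in all degrees. The sequence $0\to\kk_{-2}\to V\otimes\kk_{-1}\to\kk\to0$ then gives $\hH^l(U_e,N)_{aq}\cong\hH^{l+1}(U_e,N)_{aq+2}$. Together with \eqref{eq:tate}, this yields
\[
 \bigl(\hH^l(U_e,N)_{aq}\bigr)^*\cong\hH^{-2-l}(U_e,N^*)_{-(a+2)q}.
\]
For $0\le b\le q-2$, the submodules $y^{q-1-b}\nabla(b)$ and $y^{b+1}\nabla(q-2-b)$ of the self-dual module $\nabla(q-1)$ are annihilators of each other, as one sees from their weights. Hence there are exact sequences
\[
 0\to\nabla(b)\to\nabla(q-1)\otimes\kk_{q-1-b}\to\nabla(q-2-b)^*\otimes\kk_q\to0
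\]
with $U_e$-free middle terms. Using them in each factor of $N=\Sigma_q^{\otimes n}$ gives $\hH^i(U_e,N^*)_w\cong\hH^{i+n}(U_e,N)_{w+nq}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:K}
Define $u_e\in\mathcal U$ by $u_0=0$ and $u_{e+1}=\Lambda u_e+h_{p^e}\beta$. The multiplicity of $K\{j,k\}$ in $F^e_*C_n$ is
\[
 m_e(j,k)=[j=k]\,h_q+u_e(j,k-1)+u_e(j,k).
\]
The operator $p^d-\Lambda$ is invertible, and $u_e/q^d\to\gamma_n\eta$, where $\eta=(p^d-\Lambda)^{-1}\beta$. All values of $\eta$ lie in $(0,2p^{3-n}]$.
\end{theorem}
\begin{proof}
Put $m_e^\circ(a,l)=m_e(a,l)-[a=l]h_q$. By \eqref{eq:fusion}, $\sum_l(-1)^lm^\circ_e(a,l)=0$. For all integers $a,k$ we may therefore set
\begin{equation}\label{eq:u}
 u_e(a,k)=\sum_{l>k}(-1)^{l-k-1}m_e^\circ(a,l)=\sum_{l\le k}(-1)^{k-l}m_e^\circ(a,l).
\end{equation}
The formula for $m_e(j,k)$ is then immediate, and $u_0=0$. Lemma~\ref{lem:dual} gives $u_e(a,k)=u_e(n-2-a,n-3-k)$. Admissibility gives $u_e(a,k)=0$ for $a\le0\le k$. By symmetry, $u_e(a,k)=0$ also when $a\ge n-2$ and $k\le n-3$. We must show that the restriction of \eqref{eq:u} to the domain of $\mathcal U$ satisfies the recursion.

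Apply $\F$ to the first isomorphism of Proposition~\ref{prop:dec} for $D=\F^eS$, and count the copies of $\cS_a[-l]$ with $l>a\ge1$. Tilt-free modules contribute none. By Proposition~\ref{prop:syz}, all copies come from the terms $\F_tZ$. Reading them off from \eqref{eq:Z} gives
\[
 m_{e+1}(a,l)=\sum_c\sum_{j\ge1}\bigl(E(cp-j)\,m_e(j,l-a+c)+E(cp-j-2)\,m_e(j,l-a+c-1)\bigr),
\]
with $c$ as in \eqref{eq:Lambda}. The two terms correspond to even and odd $i$; in the second, the integer $c$ of \eqref{eq:Z} has been renamed $c-1$.

Let $1\le a\le k\le n-3$, and take the alternating sum over $l>k$. The terms $m_e^\circ$ give $(\Lambda u_e)(a,k)$. The remaining terms give $h_q$ times
\[
 \sum_c\Bigl(\sum_{j>k_c}(-1)^{j-k_c-1}E(cp-j)+\sum_{j\ge k_c}(-1)^{j-k_c}E(cp-j-2)\Bigr)=\sum_cE(cp-k_c-1).
\]
This is $\beta(a,k)$, and the recursion follows.

The values of $E$ on a residue class modulo $p$ sum to $p^{n-1}$. In the supremum norm we therefore have
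\begin{equation}\label{eq:norm}
 \|\Lambda\|\le2(n-3)p^{n-1}\le p^d/2,\qquad\|\beta\|\le p^n.
\end{equation}
This proves invertibility, convergence and the upper bound, and it gives $\eta=\sum_{i\ge0}p^{-d(i+1)}\Lambda^i\beta\ge0$. The term $c=a$ in \eqref{eq:Lambda} shows that $p^d\eta(k,k)\ge E(kp-k-1)$, and that $p^d\eta(a,k)\ge E(ap-a-1)\,\eta(a+1,k)$ for $a<k$. These values of $E$ are positive, so $\eta>0$ by descending induction on $a$.
\end{proof}

\subsection{Covariant targets}
For $1\le j\le n-3$, put
\[
 \pi_{j,i}=\rch\Ind P_{j,i},\qquad\mu_j=\rch M_j,\qquad\kappa_{jk}=\sum_{i>k}(-1)^{i-k-1}\pi_{j,i}.
\]
Thus $\kappa_{jk}=\rch K_{jk}$ for $k\ge1$. A tilting module is determined by its character, so the next theorem gives the multiplicity of every $T\{j\}$.

\begin{theorem}\label{thm:T}
For $e\ge1$,
\begin{equation}\label{eq:T}
\begin{split}
 \ch\mathcal T_e={}&2h_q+\sum_{b=0}^{n-3}\sum_{r\ge1}w_{b+2r}(q)\chi_b\\
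 &+\sum_{j=1}^{n-3}\Bigl(u_e(j,0)\pi_{j,0}+u_e(j,n-3)\pi_{j,n-1}-\sum_{k=0}^{n-3}u_e(j,k)\pi_{j,k+1}\Bigr).
\end{split}
\end{equation}
The number of free summands of $F^e_*C_n$ is
\begin{equation}\label{eq:ae}
 a_e(C_n)=2h_q+\sum_{r\ge1,\ p\nmid r}w_{2r}(q)-2\lambda(u_e).
\end{equation}
\end{theorem}
\begin{proof}
Good modules are $\Ind$-acyclic by Lemma~\ref{lem:good}. Hence \eqref{eq:SGe} gives
\[
 \ch\mathcal T_e=\ind\rch S^{B_e}-\sum_{j,k=1}^{n-3} m_e(j,k)\kappa_{jk}.
\]
Evaluate this using \eqref{eq:rch} and Theorem~\ref{thm:K}. By \eqref{eq:u}, $\sum_{l\ge1}(-1)^lm_e(a,l)=(-1)^ah_q-u_e(a,0)$ for $a\ge1$. The terms involving $u_e$ are therefore
\[
 \sum_{j=1}^{n-3}\Bigl(u_e(j,0)\mu_j-\sum_{k=1}^{n-3}\bigl(u_e(j,k-1)+u_e(j,k)\bigr)\kappa_{jk}\Bigr).
\]
This is the second line of \eqref{eq:T}, because $\kappa_{jk}+\kappa_{j,k+1}=\pi_{j,k+1}$, $\mu_j+\kappa_{j0}=\pi_{j,0}$ and $\kappa_{j,n-2}=\pi_{j,n-1}$.

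By (R1) and (R3), $\rch L_{jj}=-\sum_{m>j}\binom nm(-z)^{j-m}$. Before $\ind$ is applied, the coefficient of $-h_q$ is thus
\[
 (1-z^{-1})^n\sum_{j\ge1}(-z)^j+\sum_{j=1}^{n-3}\rch L_{jj}=\frac{2^n}{1+z}-1-(n+1)z^{-1}+z^{-2}.
\]
So the terms not involving $u_e$ sum to $2h_q+\ind\Gamma$, where
\[
 \Gamma=\frac{\psi_q((1-z^2)\ch Q_e)}{1-z^2}-\frac{2^nh_q}{1+z}.
\]
This is a Laurent polynomial, since $\rch S^{B_e}$ is one. The coefficient of $\chi_b$ in $\ind\Gamma$ is $[z^b]\Gamma-[z^{-b-2}]\Gamma$. Compute the first coefficient by expanding at infinity and the second by expanding at zero. The term with denominator $1+z$ contributes to neither. Writing $\nu_c=W_q(cq)-W_q(cq-2)$, we get $-\sum_{r\ge1}(\nu_{b+2r}+\nu_{-b-2r})=\sum_{r\ge1}w_{b+2r}(q)$. This proves \eqref{eq:T}.

Let $\phi(\chi)$ be the coefficient of $\ch T(0)$ when $\chi$ is expanded in tilting characters, so that $a_e(C_n)=\phi(\ch\mathcal T_e)$. By Lemma~\ref{lem:tilt}, $\phi$ is the weight zero part of \eqref{eq:euler} for $e=1$. Thus $\phi(\chi_b)=[2p\mid b]-[2p\mid b+2]$. On the first line of \eqref{eq:T} this telescopes to the first two terms of \eqref{eq:ae}.

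It remains to compute $\phi(\pi_{a,i})$. Applied termwise to a bounded minimal $B$-tilting complex $T^\bullet$, the functor $\hH^0(B_1,-)$ gives a complex with zero differential. By Lemma~\ref{lem:tilt}, this complex is the only row of weight zero in the hypercohomology spectral sequence. Hence $T(0)$ occurs in $T^{-i}$ exactly $\dim\hH^{-i}(B_1,T^\bullet)_0$ times. Now (R3) and \eqref{eq:block} give
\[
 \phi(\pi_{a,i})=\sum_{r\in\mathbb Z}\binom n{a+2pr}[i=a+2r(p-1)]+\sum_{r\in\mathbb Z}\binom n{a+2+2pr}[i=a+1+2r(p-1)].
\]
For $1\le a\le n-3$ this vanishes unless $1\le i\le n-2$. The second sum contributes $-\lambda(u_e)$ to $\phi(\ch\mathcal T_e)$. So does the first, by the substitution $(a,r)\mapsto(n-2-a,-r)$ and the symmetry of $u_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
By \eqref{eq:T} and (R2), the weights of $\mathcal T_e$ are at most $n-3$. Hence \eqref{eq:SGe} decomposes $F^e_*C_n$ into members of $\mathscr G_n$. The modules $T(j)\otimes S$ are indecomposable and distinct, and Lemma~\ref{lem:K} treats the others. Each $K\{j,k\}$ occurs for large $e$, because $\eta>0$.

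Finally, $T\{j+1\}$ occurs in $F_*T\{j\}$ for $0\le j\le n-4$. To see this, choose $t\in[0,p-1]^n$ with $t_1=p-1$ and $|t|=(j+3)(p-1)+1$. Filter $(T(j)\otimes S)^{(t)}$ as in Proposition~\ref{prop:cov}. Each $T'$ is now tilting and $G_1$-projective. So the $G_1$-invariants are filtered by the tilt-free modules $T'^{G_1}\otimes S$, and this filtration splits. The first piece $T'=T(j)\otimes S_t$ has the summand $T(j+|t|)=T(2p-2)\otimes T(j+1)^{[1]}$, whose $G_1$-invariants are $T(j+1)$.
\end{proof}

\subsection{The multiplicity matrix}\label{sec:matrix}
Let $N$ be one of the $(G,S)$-modules defining $\mathscr G_n$. Let $\mathbf v(N)$ list the coefficients of $\chi_0,\dots,\chi_{n-3}$ in $\rch N$, followed by the multiplicities of the $K_{jk}$ in $N$. Let $\Xi_p$ be the matrix with columns $\mathbf v(N)$, covariants first. It is unitriangular.

For $p\ge n-2$ it is a matrix $\Xi$ independent of $p$. Indeed, every complex $R\Ind\kk_{j-|\epsilon|}$ arising from (R3) is then zero or a shift of a single tilting module $\nabla(b)$, $b\le n-3$. Define
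\[
 \Theta_p=\Xi^{-1}\Xi_p.
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $\theta_l(Y)=\sum_{t,i}(-1)^{i-l}[H^i(\hF_tY):\cS_l]$, where the bracket is a composition multiplicity. This is additive in $Y$. Lemma~\ref{lem:S} and \eqref{eq:fusion} give $\theta_l(P)=h_p(\ind\rch P)$ for the modules $P$ in (R1). Thus the multiplicities in (A3) for $\F(T(j)\otimes S)$ are $m(a,l)=[a=l]h_p(\ch T(j))$. Additivity also gives $\theta_l(L_{jk})=h_p(\kappa_{jk})$.

Let $E_j(c,i)$ be $E(cp-j)$ for even $i$ and $E(cp+p-2-j)$ for odd $i$. For $1\le j\le n-3$ it vanishes unless $0\le c<n$. Summing Proposition~\ref{prop:syz} over $t$ gives the multiplicities for $\F X_{jk}$:
\begin{align*}
 m(a,l)={}&[a=l]\Bigl(h_p(\kappa_{jk})+\sum_{c>k}(-1)^{c-k}E_j(c,l-c)\Bigr)\\
 &+[l\ge k][a\le l]\,E_j(a-l+k,\,l-k)\\
 &+[l\le k][a\ge l]\,E_j(a-l+k+1,\,l-k-1).
\end{align*}
The alternating sum accounts for the replacement of $L$ by $X$ in case (2). For large $p$ this is the formula of \cite[Appendix~A]{Lyle}.

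By Proposition~\ref{prop:dec}, the numbers $m(a,l)$ with $a,l\le n-3$ are the last coordinates of $\mathbf v(N^{G_1})$. The other coordinates come from applying $\ind$ to \eqref{eq:rch}. By \eqref{eq:ind}, its first term becomes
\[
 \delta^{-2}\psi_p\bigl(\delta^2\bar\kappa\,\ch Q_1\bigr),
\]
where $\bar\kappa=\rch N$ for a covariant source and $\bar\kappa=\rch N+(-1)^k\mu_j$ for $N=K_{jk}$. Here $\mu_j=\ind(z^j(1-z^{-1})^n)$ is independent of $p$, and the weights of $\delta^2\bar\kappa$ lie in $[1-n,n-1]$. In the second term of \eqref{eq:rch}, the numbers $m(a,l)$ lie on finitely many diagonals and are $2$-periodic along each of them for $l\ge n-2$.

Both terms are therefore combinations of finitely many fixed rational functions of $z$. By Lemma~\ref{lem:poly}, the counting functions in their coefficients are polynomials in $p$ at every prime. The part involving $\rch N$ is given by one linear expression for all sources, and the rest depends only on $(j,k)$. Extend the coordinate functionals of $\chi_0,\dots,\chi_{n-3}$ linearly to $\mathbb Q(z)$ and apply them. We obtain a matrix $\mathbf B(x)$ over $\mathbb Q[x]$ such that $\mathbf v(N^{G_1})=\mathbf B(p)\mathbf v(N)$ for every prime $p$. That is, $\Xi_pA_n(p)=\mathbf B(p)\Xi_p$. Put $\mathbf A_n=\Xi^{-1}\mathbf B\,\Xi$. This proves the conjugation formula, and the equality $A_n(p)=\mathbf A_n(p)$ for $p\ge n-2$.

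Suppose that equality held for some $p\le n-3$. The row of ranks in large characteristic is a left eigenvector of $\mathbf A_n(x)$ with eigenvalue $x^d$. It and the row of actual ranks would both be positive left eigenvectors of $A_n(p)$ with first entry $1$. They differ at $T\{p\}$, where their entries are $p+1$ and $2p$. But $C_n$ is strongly $F$-regular \cite[\S7]{HH}, so $A_n(p)$ is primitive \cite[Proposition~3.3.1 and its proof]{SVdB}. This contradicts the uniqueness of the Perron eigenvector.
\end{proof}

\section{The signature and its limits}\label{sec:sig}
Let $\varphi$ be the density of a sum of $2n$ independent variables that are uniform on $[-\frac12,\frac12]$. It is even and has variance $n/6$, and
\[
 \varphi''(c)=\frac1{d!}\sum_{0\le i<n-c}(-1)^i\binom{2n}i(n-c-i)^d.
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Taking a second difference of step two in \eqref{eq:binom} shows that $w_c(q)/q^d\to4\varphi''(c)$. Divide \eqref{eq:ae} by $q^d$ and use Theorem~\ref{thm:K}. The result is
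\begin{equation}\label{eq:s}
 s_p(C_n)=4\sum_{r\ge1,\ p\nmid r}\varphi''(2r)+2\gamma_n\bigl(1-\lambda(\eta)\bigr),
\end{equation}
which is the stated formula.
\end{proof}

Put $g(t)=t^2(\sin t/t)^{2n}$. The Fourier transform of $\varphi''$ at $\xi$ is $-4g(\xi/2)$. Poisson summation and Fourier inversion at zero give, for $L>0$,
\begin{equation}\label{eq:poisson}
 4\sum_{r\ge1}\varphi''(Lr)=\frac{16}\pi\Bigl(\int_0^\infty g(t)\,dt-\frac\pi L\sum_{i\ge1}g(\pi i/L)\Bigr).
\end{equation}

\begin{lemma}\label{lem:pos}
For every integer $L\ge4$ we have $\sum_{r\ge1}\varphi''(Lr)\ge0$.
\end{lemma}
\begin{proof}
The step function $\varphi^{(2n-1)}$ changes sign $2n-1$ times. Differentiating a compactly supported function adds at least one sign change, so $\varphi''$ changes sign at most twice. It is even, has integral zero, and is positive just inside $\pm n$. Hence there is $x_0>0$ with $(x^2-x_0^2)\varphi''(x)\ge0$ for all $x$. Multiplying by $x^2$ and integrating gives $2n-2x_0^2\ge0$. If $L\ge\sqrt n$, every term of the sum is therefore nonnegative.

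Suppose instead that $4\le L<\sqrt n$, and put $x=\pi\sqrt n/L>\pi$. Since $\sin t/t\le e^{-t^2/6}$ on $[0,\pi]$,
\[
 \frac\pi L\sum_{i\ge1}g(\pi i/L)\le n^{-3/2}\sum_{i\ge1}x^3i^2e^{-x^2i^2/3}+\int_\pi^\infty t^{2-2n}\,dt<1.17\,n^{-3/2}.
\]
Here the series decreases for $x\ge\pi$ and is less than $1.16$ at $x=\pi$, while the integral is less than $0.01\,n^{-3/2}$ for $n>16$. On $[0,1]$ we have $\sin t/t\ge e^{-t^2/4}$, so
\[
 \int_0^\infty g(t)\,dt\ge n^{-3/2}\int_0^4t^2e^{-t^2/2}\,dt>1.25\,n^{-3/2}.
\]
Now apply \eqref{eq:poisson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\lambda_0(u)=\sum_a\binom n{a+2}u(a,a)$ be the part of $\lambda$ with $r=0$. If $2p\ge n$, then $\lambda=\lambda_0$, and $\varphi''(2pr)=0$ for all $r\ge1$. As $p\to\infty$ we have $\eta\to0$, so $s_\infty(C_n)=4\sum_{r\ge1}\varphi''(2r)+2\gamma_n$.

By Lemma~\ref{lem:poly} and \eqref{eq:norm}, the values of $\eta$ are given at all primes by the same rational functions of $p$. The identity
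\[
 v_n(p)=s_\infty(C_n)-2\gamma_n\lambda_0(\eta)
\]
holds for large primes by \eqref{eq:s}, so it holds for all primes. Hence
\[
 v_n(p)-s_p(C_n)=4\sum_{r\ge1}\varphi''(2pr)+2\gamma_n\bigl(\lambda(\eta)-\lambda_0(\eta)\bigr).
\]
This vanishes when $2p\ge n$. When $2p<n$, the first term is nonnegative by Lemma~\ref{lem:pos}. The second is positive, because $\eta>0$ and the pair $(a,r)=(n-3,-1)$ contributes. This proves (1), and also $s_p(C_n)\le v_n(p)<s_\infty(C_n)$.

For fixed $n$, \eqref{eq:binom} gives $\beta=O(p^{n-1})$. Then \eqref{eq:norm} gives $\eta=p^{-d}\beta+O(p^{4-2n})$. The coefficient of $p^{n-1}$ in $E(cp-c-1)$ is $\mathrm{Eul}(n-1,c-1)/(n-1)!$, where
\[
 \mathrm{Eul}(n-1,c-1)=\sum_{0\le i<c}(-1)^i\binom ni(c-i)^{n-1}
\]
is an Eulerian number. Therefore
\begin{equation}\label{eq:rate}
 \lim_{p\to\infty}p^{n-2}\bigl(s_\infty(C_n)-s_p(C_n)\bigr)=\frac{2\gamma_n}{(n-1)!}\sum_{a=1}^{n-3}\binom n{a+2}\sum_{\substack{1\le c\le a\\ c\equiv a\ (2)}}\mathrm{Eul}(n-1,c-1).
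\end{equation}
This proves (2).

Finally, insert \eqref{eq:poisson} with $L=2$ and $L=2p$ into \eqref{eq:s}. Since $8\sum_{i\ge1}g(\pi i/2)=2^n\gamma_n$, we obtain
\[
 s_p(C_n)=\frac8p\sum_{i\ge1}g\Bigl(\frac{\pi i}{2p}\Bigr)-\gamma_n\bigl(2^n-2+2\lambda(\eta)\bigr).
\]
The bound on $\eta$ gives $\lambda(\eta)\le(n-3)2^{n+1}p^{3-n}\le2^n$. So the last term is $O((2/\pi)^{2n})$, uniformly in $p$. For fixed $p$, the term $i=1$ dominates the series as $n\to\infty$. It also dominates the last term, because $(2p/\pi)\sin(\pi/2p)>2/\pi$. This proves (3).
\end{proof}

\section{Explicit signatures}\label{sec:ex}
\begin{example}[The quadric cone]
For $n=4$ there is one unknown. We have $\Lambda=p(p^2+2)/3$, $\beta=\binom{p+1}3$ and $\gamma_4=1/30$, so $\eta=1/(2(3p^2+2))$. Theorem~\ref{thm:B} gives
\[
 s_p(C_4)=\frac45+\frac{1-4\eta}{15}=\frac{13p^2+8}{5(3p^2+2)}.
\]
For odd $p$ this is Lyle's formula. It also gives $s_2(C_4)=6/7$.
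\end{example}

\begin{example}[$\Gr(2,5)$ in characteristic two]
This is the first case with $p<n/2$. Here $E(m)=\binom5m$. Writing $\eta_{ak}=\eta(a,k)$, the system is
\[
 128\eta_{11}=1+6\eta_{11},\qquad128\eta_{12}=5\eta_{12}+\eta_{22},\qquad128\eta_{22}=5+6\eta_{11}+10\eta_{12}+10\eta_{22}.
\]
Its solution is $(\eta_{11},\eta_{12},\eta_{22})=(259,11,1353)/31598$. Then $\lambda(\eta)=10\eta_{11}+5\eta_{22}+\eta_{12}=669/2257$. With $\gamma_5=17/2520$ we find
\[
 s_2(C_5)=\frac{952}{1260}+\frac{17}{1260}\Bigl(1-\frac{669}{2257}\Bigr)=\frac{12087}{15799}=0.76504\ldots,
\]
whereas $v_5(2)=2032735/2654232=0.76584\ldots$.
\end{example}

Two computer-assisted results of \cite{Lyle} provide independent checks. For $n=5$ and $p=3$, Theorem~\ref{thm:B} returns his value $1226365/1595624$. For $n=6$, the constant \eqref{eq:rate} is $\frac2{120}\cdot\frac{31}{22680}\cdot812=\frac{899}{48600}$, which matches his expansion of $s_p(C_6)$.

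\section{Concluding remarks}
Two known consequences of FFRT now hold without restriction on $p$. The ring $C_n$ is strongly $F$-regular with FFRT, so its ring of $\kk$-linear differential operators is simple by \cite{SVdB}. This was deduced for $p\ge\max\{n-2,3\}$ in \cite{RSVdB2}. Also, as noted in \cite{Lyle}, the determinantal ring $\kk[X_{a\times b}]/I_3(X)$ is a ring of torus invariants of $C_{a+b}$ and inherits FFRT by \cite[Proposition~3.1.6]{SVdB}. Hence these rings have FFRT in every characteristic.

Theorem~\ref{thm:B} still involves a linear system in $\binom{n-2}2$ unknowns, which we have not solved in closed form. We also prove nothing about $\Gr(r,n)$ for $3\le r\le n-3$. The proof of Proposition~\ref{prop:syz} depends on the fact that the Tate cohomology of a character has a single slope, and we know of no substitute for this in higher rank.

\end{document}
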